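\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cu}{C^{\mathrm u}}
\newcommand{\Cr}{C^{\mathrm r}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\qu}{\mathrm{qu}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
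\newcommand{\cK}{\mathcal K}

\title[A counterexample to reduced character density]
{A Counterexample to Reduced Character Density for Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Woronowicz asked whether the irreducible characters of a compact quantum
group span a norm dense subspace of its cocommutative elements. Han recently
found a counterexample in a universal $C^*$-algebra, using an element that
vanishes in the reduced one. The reduced case has been open since the
withdrawal of a published positive answer. We show that its answer is also
negative. We construct a compact matrix quantum group with faithful Haar
state and a cocommutative positive contraction whose distance from the span
of the characters is $1/2$, the largest possible value. Moreover, the
quotient of the cocommutative elements by the closed character span contains
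an isomorphic copy of every separable Banach space. The example is a wreath
product built from $SU_q(2)$ and a graphical small cancellation group.
\end{abstract}

\maketitle

\section{Introduction}

Every continuous class function on a compact group is a uniform limit of
linear combinations of irreducible characters. If $(A,\Delta)$ is a
$C^*$-completion of a compact quantum group $\G$ and $\Sigma$ is the flip,
the two spaces in this statement become the $C^*$-algebras
\[
 Z_\Delta(A)=\{x\in A:\Delta(x)=\Sigma\Delta(x)\},
 \qquad
 \cK(A)=\overline{\Span}\{\chi_U:U\in\Irr(\G)\}.
\]
Woronowicz asked, after Proposition~5.11 of \cite{Wor}, whether
\begin{equation}\label{eq:question}
 Z_\Delta(A)=\cK(A).
\end{equation}

For the reduced algebra $A=\Cr(\G)$, Lemeux proved \eqref{eq:question} when
$\G$ is of Kac type \cite[Theorem~1.4]{Lem}. Alaghmandan and Crann proved
the weak$^*$ analogue in $L^\infty(\G)$ for every $\G$ \cite{AC}.
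Corollary~3.8 of their published paper also asserts \eqref{eq:question} for
every reduced algebra. However, Daws, Krajczok and Voigt found an error in
its proof, and the revised version \cite[Section~3]{ACrev} withdraws the
assertion and records the problem as open.

Han \cite{Han} disproved \eqref{eq:question} for the universal algebra
$\Cu(\G)$ of a quantum group of Kac type. His element is a Kazhdan
projection in the kernel of $\Cu(\G)\to\Cr(\G)$. He quotes the withdrawn
assertion for the reduced algebra, although Lemeux's theorem suffices for
his example. It therefore remained possible that \eqref{eq:question} holds
whenever the Haar state is faithful. We show that it does not. The wreath
product in the statement is recalled in Section~2.

\begin{theorem}\label{thm:main}
Let $0<q<1$. There exist an integer $w\geq1$, a finitely generated group
$\Lambda$, and a transitive $\Lambda$-set $I$ with the following properties.
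Let $\K$ be the free product quantum group with
$\Cr(\K)=C(SU_q(2))*_{\mathrm r}C^*(\Z/2^w\Z)$, and let
$\G=\K\wr_I\Lambda$ and $A=\Cr(\G)$.
\begin{enumerate}
\item[(i)] $\G$ is a compact matrix quantum group.
\item[(ii)] There is $x\in Z_\Delta(A)$ with $0\leq x\leq1$ and
$\dist(x,\cK(A))=\frac12$.
\item[(iii)] The Banach space $Z_\Delta(A)/\cK(A)$ contains an isomorphic
copy of every separable Banach space.
\end{enumerate}
\end{theorem}

The constant in (ii) is optimal, since $\lVert x-\frac12\rVert\leq\frac12$
for every positive contraction. By Lemeux's theorem, no such example can be
of Kac type.

There are three ingredients. First, since the Haar state of $\K$ is not a
trace, one can store a bit in a random state of $\Cr(\K)$ so that a
projection reads it reliably, while on average the characters see only the
Haar state. Second, we attach many such states to the vertices of an
expander in a Cayley graph, and use the stored bits to record which random
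states were chosen. Majority votes read this record with arbitrarily small
error. Third, the spectral gap of the expanders allows us to average over
all of them at once inside a reduced crossed product. The resulting element
has cocommutative Fourier coefficients, but the polynomials that approximate
it use the projections that read the bits.

The third step is a variant of the ghost projections of Higson, Lafforgue
and Skandalis \cite{HLS}, and uses Osajda's labellings \cite{Osa}. It is
close in spirit to the recent constructions of projections in reduced group
$C^*$-algebras in \cite{OAI,Yu}, from which we use no result. For the link
between Fourier series in crossed products and the approximation property,
see \cite{CN}. Storing a bit in a choice of basis recalls conjugate coding
\cite{Wie}, and majority decoding from random samples is standard in coding
theory. As in \cite{Han}, the distance estimate comes from two states that
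agree on all characters.

Section~2 constructs $\K$, and Sections~3 and~4 construct the group and its
action. Section~5 produces the cocommutative elements, and Section~6
separates them from the characters. Section~7 compares the reduced and
universal problems and says what remains open. Tensor products are minimal
unless stated otherwise.

\section{Cocommutative elements and a free product}

Let $\K$ be a compact quantum group with Haar state $h$, and put
$A_0=\Cr(\K)$ and $\cK_0=\cK(A_0)$. Let a group $\Lambda$ act on a countable
set $I$, whose points we call \emph{sites}. Put $\cA=\bigotimes_IA_0$, write
$a^{(i)}$ for the copy of $a\in A_0$ at $i$, and let
$\alpha_g(a^{(i)})=a^{(gi)}$. The coproduct
$\Delta(au_g)=\Delta(a)(u_g\otimes u_g)$ on $\cA\rtimes_{\mathrm r}\Lambda$
defines a compact quantum group $\K\wr_I\Lambda$; see \cite{Wang2}. Its Haar
state is the canonical expectation onto $\cA$ followed by $h^{\otimes I}$.
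This state is faithful, so
$\Cr(\K\wr_I\Lambda)=\cA\rtimes_{\mathrm r}\Lambda$. The irreducible
characters are
\begin{equation}\label{eq:characters}
 \Bigl(\prod_{i\in I_0}\chi_i^{(i)}\Bigr)u_g,
\end{equation}
where $g\in\Lambda$, the set $I_0\subset I$ is finite, and the $\chi_i$ are
nontrivial irreducible characters of $\K$.

We view an element $x$ of a reduced crossed product, with Fourier
coefficients $x_g$, as the matrix
$x(\gamma,\gamma')=\alpha_\gamma(x_{\gamma^{-1}\gamma'})$. The algebraic
crossed product then consists of the matrices with finitely supported rows
that are \emph{equivariant}:
$x(g\gamma,g\gamma')=\alpha_g(x(\gamma,\gamma'))$.

\begin{lemma}\label{lem:fourier}
If all Fourier coefficients of $x\in\cA\rtimes_{\mathrm r}\Lambda$ lie in
$\bigotimes_I\cK_0$, then $x$ is cocommutative.
\end{lemma}

\begin{proof}
In $(\cA\otimes\cA)\rtimes_{\mathrm r}(\Lambda\times\Lambda)$, the
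coefficients of $\Delta(x)$ and $\Sigma\Delta(x)$ at $(g,g')$ are
$\delta_{g,g'}\Delta(x_g)$ and $\delta_{g,g'}\Sigma\Delta(x_g)$. These
agree, and Fourier coefficients determine an element of a reduced crossed
product.
\end{proof}

From now on $A_0$ is the reduced free product of $C(SU_q(2))$ and
$C^*(\Z/2^w\Z)$ with respect to their Haar states \cite{Wang1}.

\begin{lemma}[Hidden bit]\label{lem:hidden}
For a suitable $w\geq1$ there are projections $p_0,p_1\in A_0$ with sum $1$,
positive contractions $s_{b,k}\in\cK_0$, and states $\varphi_{b,k}$ on
$A_0$, indexed by $b\in\{0,1\}$ and $k\in\{0,1\}^w$, such that:
\begin{enumerate}
\item[(a)] $s_{b,k}\leq p_b+0.01$;
\item[(b)] $\varphi_{b,k}(s_{b,k})=0.99$ and $h(s_{b,k})=0.99\cdot2^{-w}$;
\item[(c)] $2^{-w}\sum_k\varphi_{b,k}=h$ on $\cK_0$, for both values of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard faithful representation of $C(SU_q(2))$ on
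$\ell^2(\Z_{\geq0})\otimes\ell^2(\Z)$, in which
\[
 h(a)=(1-q^2)\sum_{j\geq0}q^{2j}\langle ae_{j,0},e_{j,0}\rangle;
\]
see \cite[Appendix~A1]{Wor}. The fundamental character $\chi$ acts on the
first leg only and has the semicircle law. The algebra contains the
projection $p_0$ onto the span of the $e_{j,j'}$ with $j<j_0$. Put
$p_1=1-p_0$, so that $h(p_1)=q^{2j_0}$.

Let $f_{0,k}$ be the minimal projections of $C^*(\Z/2^w\Z)$, and put
$s_{0,k}=0.99f_{0,k}$. Divide $[-2,2]$ into $2^w$ intervals of equal
semicircle measure, and let $f_{1,k}\in L^\infty(\K)$ be the corresponding
spectral projections of $\chi$. Choose a continuous function $s_{1,k}$ of
$\chi$ with $0\leq s_{1,k}\leq f_{1,k}$ and $h(s_{1,k})=0.99\cdot2^{-w}$.
Set $\varphi_{b,k}(a)=2^wh(f_{b,k}af_{b,k})$. Then (b) holds. The state $h$
is tracial on $\cK_0''$, because $h(\chi_U\chi_V)=\delta_{U,\overline V}$
for irreducible $U,V$. All $f_{b,k}$ lie in $\cK_0''$, which gives (c).

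Bounding the norm of a positive $j_0\times j_0$ matrix by its trace, we get
\[
 \lVert p_0s_{1,k}\rVert^2\leq\lVert p_0s_{1,k}p_0\rVert
 \leq\frac{2^{-w}}{(1-q^2)q^{2j_0}}.
\]
Projections $p,f$ that are free for a faithful state $h$ satisfy
$\lVert pf\rVert\leq h(p)^{1/2}+h(f)^{1/2}$ \cite[Example~3.6.7]{VDN}. Hence
$\lVert p_1s_{0,k}\rVert\leq q^{j_0}+2^{-w/2}$. Choose $j_0$ and then $w$ so
that $\lVert p_{1-b}s_{b,k}\rVert\leq0.005$ for all $b,k$. Then
$\lVert s_{b,k}-p_bs_{b,k}p_b\rVert\leq0.01$, and (a) follows.
\end{proof}

\section{The small cancellation group}

Put $d=102$. By \cite{LPS} there are finite connected bipartite $d$-regular
graphs $X_n$ whose second largest eigenvalue is at most $2\sqrt{d-1}<d-80$,
whose girths $r_n$ tend to infinity, and whose diameters are $O(r_n)$. Write
\[
 N_n=|X_n|,\qquad \ell_n=\lceil\log_2N_n\rceil,\qquad t_n=\ell_n^2,
\]
and pass to a subsequence with $r_1$ large and $r_n\geq d^{N_{n-1}}$.

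Osajda's theorem \cite{Osa}, in the form stated in \cite[Section~2]{EG},
labels the oriented edges of such a sequence by a finite symmetric alphabet
$S$. Opposite orientations carry inverse letters, the edges leaving a vertex
carry distinct letters, and a word read on a path of length at least
$r_n/100$ in $X_n$ is read on no other path in $\bigsqcup_mX_m$. We discard
initial terms so that $r_1$ is as large as we need in terms of $|S|$ and
$w$. Since $N_n\geq(d-1)^{r_n/2-1}$, we then have $\ell_n\geq r_n$ and
$t_n\leq N_n^{1/2}$, and a ball of radius $r_n/10$ in $X_n$ has at most
$N_n^{1/4}$ vertices. The letter $C$ denotes constants depending only on
$|S|$ and $w$.

Let $\Gamma$ be the group generated by $S$ whose relators are the labels of
the cycles of all $X_n$. Its Cayley graph, with edges $\{\gamma,\gamma s\}$,
is bipartite. A label-preserving map from $X_n$ to the Cayley graph is an
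isometric embedding with convex image \cite[Section~2]{GS}. We fix one such
map and regard $X_n$ as a subgraph. A translate $E=gX_n$ is called a
\emph{copy} of \emph{index} $n$, and we put $r(E)=r_n$. By the property of
the labelling, $E$ determines $(g,n)$, and
\begin{equation}\label{eq:pieces}
 \text{a reduced path lying in two copies $E\neq F$ has length }<r(E)/100.
\end{equation}

\begin{lemma}\label{lem:bigon}
Suppose that two geodesics have the same endpoints and different first
edges. Then some copy $F$ contains initial segments of both, each of length
greater than $0.49\,r(F)$, whose ends are joined in $F$ by a path of length
less than $r(F)/100$.
\end{lemma}

\begin{proof}
Cut the geodesics where they first meet again. By the graphical van Kampen
lemma and Strebel's classification of bigons \cite[Section~2]{GS}, they
bound a diagram which is a single face or a ladder, and whose interior arcs
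are pieces. The face at the initial vertex is a simple cycle in a copy $F$.
It consists of an initial segment of each geodesic and at most one piece,
which is shorter than $r(F)/100$. Neither segment is longer than half the
cycle, so each is longer than $r(F)/2-r(F)/100$.
\end{proof}

Fix a base point $v_0\in\Gamma$, and call $\hgt(v)=\dist(v_0,v)$ the
\emph{height} of $v$. A path is \emph{descending} if the height drops at
each step; such a path extends to a geodesic ending at $v_0$. Let $E^\circ$
be the set of vertices of a copy $E$ from which there is a descending path
in $E$ of length at least $r(E)/50$.

\begin{lemma}[Disjoint cores]\label{lem:cores}
\leavevmode
\begin{enumerate}
\item[(a)] The sets $E^\circ$ are pairwise disjoint.
\item[(b)] A vertex outside all $E^\circ$ has at most one descending edge.
Every descending edge at a vertex of $E^\circ$ lies in $E$.
\item[(c)] Any two vertices of $E\setminus E^\circ$ are joined within
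$E\setminus E^\circ$ by a path of length less than $r(E)/20$. In particular,
$|E\setminus E^\circ|\leq|E|^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v\in E^\circ\cap E'^\circ$ with $E\neq E'$, and extend the two
descending paths to $v_0$. By \eqref{eq:pieces} they separate after fewer
than $\min(r(E),r(E'))/100$ steps. Apply Lemma~\ref{lem:bigon} at that
point. The first path stays in $E$ for more than $r(E)/100$ further steps,
so $F=E$ by \eqref{eq:pieces}. Likewise $F=E'$, a contradiction.

(b) If $v$ has two descending edges, Lemma~\ref{lem:bigon} gives a copy $F$
containing both, with $v\in F^\circ$. Now use (a).

(c) Join the two vertices by a path in $E$. If it meets $E^\circ$, let $v$
be a highest of its vertices in $E^\circ$. Both neighbours of $v$ on the
path are lower, since a higher one would lie in $E^\circ$. If they coincide,
delete the backtrack. Otherwise Lemma~\ref{lem:bigon} applies at $v$, with
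$F=E$ by (a), and joins these neighbours in $E$ through vertices lower than
$v$. Repeating this, we obtain a reduced path in $E\setminus E^\circ$.

Let $v$ be an interior local maximum of the height on this path, and
consider the two maximal descending subpaths from $v$. Extending them to
$v_0$, we get from Lemma~\ref{lem:bigon} a copy $F$ with $v\in F^\circ$, so
$F\neq E$. By \eqref{eq:pieces} both subpaths are shorter than $r(F)/100$.
Hence they lie in $F$ and their lower ends lie in $F^\circ$. Consecutive
local maxima share such a lower end, so by (a) they all give the same $F$.
These subpaths therefore form a single path in $E\cap F$, shorter than
$r(E)/100$. The rest of the path consists of at most two monotone segments
in $E\setminus E^\circ$, each shorter than $r(E)/50$.
\end{proof}

Let $H$ be a subgraph of the Cayley graph with vertex set $\Gamma$ and
degrees at most $d$. Let $L_H$ be $d$ minus its adjacency operator, so that
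\begin{equation}\label{eq:form}
 \langle L_H\psi,\psi\rangle
 =\sum_{\{v,v'\}\in H}|\psi(v)-\psi(v')|^2+\sum_v(d-\deg_Hv)|\psi(v)|^2.
\end{equation}
Deleting an edge replaces its term by $|\psi(v)|^2+|\psi(v')|^2$. Hence
\begin{equation}\label{eq:monotone}
 L_H\leq2L_{H'}\qquad\text{if }H'\subset H.
\end{equation}
Let $H^\circ$ consist of the edges of $H$ with both ends in the same set
$E^\circ$. Let $\eta_E\in\ell^2(\Gamma)$ be the normalized indicator of
$E^\circ$, and let $P_m$ be the projection onto the closed span of the
$\eta_E$ of index at least $m$.

\begin{lemma}[Spectral estimate]\label{lem:spectral}
If $H\cap E$ is a forest for every copy $E$ of index less than $m$, then
$1-P_m\leq L_H+dN_m^{-3/4}$.
\end{lemma}

\begin{proof}
The operator $L_{H^\circ}$ is block diagonal. It equals $d$ outside the sets
$E^\circ$. On $\ell^2(E^\circ)$ it is at least $80$ if $E$ has index less
than $m$, since a forest with degrees at most $d$ has norm at most
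$2\sqrt{d-1}$. For the other copies and $\psi\in\ell^2(E^\circ)$, the
spectral gap of $E$ and \eqref{eq:monotone} give
$2\langle L_{H^\circ}\psi,\psi\rangle\geq\langle L_E\psi,\psi\rangle
\geq80\lVert(1-P_m)\psi\rVert^2$. Thus $L_{H^\circ}\geq40(1-P_m)$.

Let $B$ be the set of upper ends of the edges of $H\setminus H^\circ$. Each
$v\in B$ is the upper end of only one such edge. This is
Lemma~\ref{lem:cores}(b) if $v$ lies in no $E^\circ$. If $v\in E^\circ$,
two such edges would end in $E\setminus E^\circ$, and
Lemma~\ref{lem:cores}(c) would give a cycle in $E$ shorter than $r(E)$. We
also see that $|B\cap E^\circ|\leq d|E|^{1/4}$, whence
$\lVert1_BP_m\rVert^2\leq2dN_m^{-3/4}$.

Now use $|\psi(v)|^2+|\psi(v')|^2\leq2|\psi(v)-\psi(v')|^2+3|\psi(v)|^2$ in
\eqref{eq:form}. For a unit vector $\psi$ we obtain
\begin{align*}
 40\lVert(1-P_m)\psi\rVert^2
 &\leq2\langle L_H\psi,\psi\rangle+3\lVert1_B\psi\rVert^2\\
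 &\leq2\langle L_H\psi,\psi\rangle+6\lVert(1-P_m)\psi\rVert^2+12dN_m^{-3/4},
\end{align*}
which implies the assertion.
\end{proof}

\section{The set of sites}

We first attach a finite set of sites to each $X_n$, and then glue the
translates of these sets into one $\Gamma$-set. The dependence on $n$ is
often suppressed. Choose uniformly and independently a \emph{key}
$k(v,b)\in\{0,1\}^w$ for each $v\in X_n$ and $b\in\{0,1\}$. Let
\[
 J=S\sqcup\N\sqcup(\{0,1\}\times\{1,\dots,w\}),
\]
and obtain $J_n\subset J$ by replacing $\N=\{1,2,\dots\}$ with
$\{1,\dots,\ell_n\}$. Indices in $S\sqcup\N$ have \emph{type} $\cl$
(classical), and the others have type $\qu$ (quantum). Each $v\in X_n$
carries the following bits $\mu_j(v)$, $j\in J_n$.
\begin{itemize}
\item For $s\in S$, $\mu_s(v)=1$ exactly when $\{v,vs\}$ is an edge of $X_n$.
\item The bits $\mu_1(v),\dots,\mu_{\ell_n}(v)$ are the digits of $v$ under
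a fixed injection $X_n\to\{0,1\}^{\ell_n}$.
\item The bits $\mu_{(b,1)}(v),\dots,\mu_{(b,w)}(v)$ are the digits of
$k(v,b)$.
\end{itemize}
Choose also $\pi_{j,l}(v)\in X_n$ uniformly, for $v\in X_n$, $j\in J_n$ and
$1\leq l\leq t_n$, all choices being independent.

The set $O$ of \emph{ports} consists of the four \emph{home ports}
$(b,\tau)\in\{0,1\}\times\{\cl,\qu\}$, of type $\tau$, and the \emph{voting
ports} $(j,l)\in J\times\N$, of the same type as $j$. Let $O_n$ consist of
the home ports and the $(j,l)$ with $j\in J_n$ and $l\leq t_n$. Put
$\Omega_n=X_n\times\{0,1\}\times\{\cl,\qu\}$, and define
$\sigma_n:X_n\times O_n\to\Omega_n$ by
\[
 \sigma_n(v,(b,\tau))=(v,b,\tau),\qquad
 \sigma_n(v,(j,l))=(\pi_{j,l}(v),\mu_j(v),\text{type of }j).
\]
Thus the second coordinate of $\sigma_n(v,(j,l))$ is a vote for the bit
$\mu_j(v)$. For $i=(v,b,\qu)\in\Omega_n$, write
$\varphi_i=\varphi_{b,k(v,b)}$.

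Call $v\in X_n$ \emph{regular} if, for every voting port $o\in O_n$ and
every pair $(v',o')\neq(v,o)$ in $X_n\times O_n$ with
$\dist(v,v')\leq r_n/10$, the first coordinates of $\sigma_n(v,o)$ and
$\sigma_n(v',o')$ differ. For finite sets $D\subset\Gamma$ and
$J'\subset S\sqcup\N$ and large $n$, the \emph{$(D,J')$-pattern} of $v$
consists of the set $D_v=\{g\in D:vg\in X_n\}$ and the bits $\mu_j(vg)$ for
$g\in D_v$ and $j\in J'$. Patterns do not depend on the random choices.

\begin{lemma}\label{lem:random}
The choices can be made so that the following hold.
\begin{enumerate}
\item[(a)] At most $N_n^{1/2}$ vertices of $X_n$ are not regular.
\item[(b)] Let $j\in J_n$, $t\leq t_n$, and $B\subset X_n$ with
$|B|\leq N_n/4$. At most $24N_n/t$ vertices $v$ have $\pi_{j,l}(v)\in B$ for
at least half of the indices $l\leq t$.
\item[(c)] Fix a $(D,J')$-pattern, with underlying set $D'\subset D$. Fix a
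nonempty finite family of distinct pairs $(g_\nu,o_\nu)\in D'\times O$ with
$o_\nu$ of type $\qu$, and nontrivial irreducible characters $\chi_\nu$ of
$\K$. Then, summing over the $v\in X_n$ with this pattern,
\[
 \frac1{N_n}\sum_v\prod_\nu\varphi_{\sigma_n(vg_\nu,o_\nu)}(\chi_\nu)
 \longrightarrow0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex fails to be regular with probability at most $|O_n|^2N_n^{-3/4}$.
By Markov's inequality, (a) fails for $X_n$ with probability at most
$|O_n|^2N_n^{-1/4}$. In (b), for fixed $j,t,B$, the vertices have the stated
property independently, each with probability at most $e^{-t/8}$ by
Hoeffding's inequality. A given set of more than $24N_n/t$ vertices
therefore has it with probability at most $e^{-3N_n}$. So (b) fails with
probability at most $|O_n|(4e^{-3})^{N_n}$. Since $|O_n|\leq C\ell_n^3$ and
$r_1$ is large, the sum of these bounds over $n$ is less than $1$.

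There are countably many statements in (c), so it suffices to prove each one
almost surely. Consider the product of the summand at $v$ and the conjugate
of the summand at $v'$, where $vD\cap v'D=\emptyset$. This excludes only
$O(N_n)$ pairs. With probability $1-O(1/N_n)$, the values of the maps
$\pi_{j,l}$ occurring in this product are distinct and lie outside
$vD\cup v'D$. Condition on such values.

If some $o_\nu$ is a voting port, the keys at the corresponding value of
$\pi_{j,l}$ occur in one factor only. Averaging that factor over them gives
$h(\chi_\nu)=0$, by Lemma~\ref{lem:hidden}(c). If all $o_\nu$ are home
ports, the factors depend on distinct keys and again have mean zero. Hence
the average in (c) has second moment $O(1/N_n)$, which is summable in $n$.
\end{proof}

Fix such choices. Call $(v,o)\in X_n\times O_n$ \emph{admissible} if $o$ is
a home port or $v$ is regular. The \emph{fibre} of $i\in\Omega_n$ is the set
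of admissible pairs mapped to $i$ by $\sigma_n$. It contains exactly one
pair with a home port, and the vertices of any two of its pairs are more
than $r_n/10$ apart. The fibres of the copy $gX_n$ are the left translates
of these sets by $g$.

Let $I$ be the quotient of $\Gamma\times O$ by the equivalence relation
generated by all fibres of all copies, and write $\gamma\cdot o$ for the
class of $(\gamma,o)$. The group $\Gamma$ acts on $I$ and preserves its
partition $I=I_{\cl}\sqcup I_{\qu}$ by type. Sending each $i\in\Omega_n$ to
the class of its fibre gives a map $\Omega_n\to I$.

\begin{lemma}[Gluing]\label{lem:gluing}
\leavevmode
\begin{enumerate}
\item[(a)] The map $\Omega_n\to I$ is injective. We identify $\Omega_n$ with
its image.
\item[(b)] If $gX_m\neq X_n$, then $|g\Omega_m\cap\Omega_n|\leq N_m/2$.
\item[(c)] Each $i\in I$ has a finite set
$\mathcal R_i\subset\Gamma\times O$ of representatives with the following
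property. For every $n$ and $v\in X_n$, one has $vi\in\Omega_n$ if and only
if $(vg,o)$ is an admissible pair of $X_n$ for some $(g,o)\in\mathcal R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the bipartite graph that joins every fibre to each of its pairs. Its
components are the points of $I$. Fix $v\in X_n$ and use it as the base
point $v_0$. Say that $X_n$ \emph{owns} all its vertices and that any other
copy $E$ owns $E^\circ$. By convexity, descending paths that start in $X_n$
stay there. So \eqref{eq:pieces} and Lemma~\ref{lem:cores}(a) show that no
vertex has two owners.

Direct the edge between a pair $(\gamma,o)$ and a fibre of $E$ towards the
fibre if $E$ owns $\gamma$, and towards the pair otherwise. A pair has at
most one outgoing edge. So has a fibre, by Lemma~\ref{lem:cores}(c) and the
separation of its pairs. The fibres of $X_n$ are sinks. Since out-degrees
are at most one, every simple path ending at a sink is directed towards it.
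In particular, a component contains at most one sink, which proves (a).

A fibre of $E=gX_m\neq X_n$ that is connected to a fibre of $X_n$ is not a
sink, so it meets $(E\setminus E^\circ)\times O_m$. There are at most
$N_m^{1/4}|O_m|\leq N_m/2$ such fibres. This proves (b).

For (c), write $i=g_0\cdot o_0$, and let $\rho$ be the word length of $g_0$.
If $vi\in\Omega_n$, a directed path leads from $(vg_0,o_0)$ to a fibre of
$X_n$. Whenever it crosses a fibre of a copy $E\neq X_n$, it passes from a
vertex $\gamma\in E^\circ$ to a vertex $\gamma'\in E\setminus E^\circ$.
Descend from $\gamma$ within $E$ to a vertex $\gamma''\notin E^\circ$. Since
$\dist(\gamma,\gamma')>r(E)/10$, we have
$\dist(\gamma,\gamma'')>r(E)/20>\dist(\gamma',\gamma'')$. Hence
$\hgt(\gamma')<\hgt(\gamma)$. Also $r(E)\leq50\hgt(\gamma)$, because
$\gamma\in E^\circ$.

The last pair on the path is therefore $(vg,o)$, where $g$ has length at
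most $\rho$, and either $o=o_0$ or $o\in O_m$ for some $m$ with
$r_m\leq50\rho$. Let $\mathcal R_i$ be the finite set of all representatives
$(g,o)$ of $i$ of this form. The converse implication is immediate.
\end{proof}

Given bits at all sites of one type and an index $j$ of that type, the
\emph{$t$-vote for $j$ at $\gamma\in\Gamma$} is the majority of the bits at
$\gamma\cdot(j,1),\dots,\gamma\cdot(j,t)$, with value $0$ in case of a tie.
The \emph{error rate} on $X_n$ is the proportion of the $2N_n$ sites
$(v,b,\tau)\in\Omega_n$ of that type whose bit differs from $b$.

\begin{lemma}[Decoding]\label{lem:decoding}
Suppose that the error rate on $X_n$ is at most $1/8$, and let $j\in J_n$
and $t\leq t_n$. Then the $t$-vote for $j$ at $v$ equals $\mu_j(v)$ for all
but at most $25N_n/t$ vertices $v\in X_n$.
\end{lemma}

\begin{proof}
The set $B$ of first coordinates of the sites with a wrong bit has at most
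$N_n/4$ elements. The vote is correct at every regular vertex that is not
exceptional in Lemma~\ref{lem:random}(b). Finally, $N_n^{1/2}\leq N_n/t$.
\end{proof}

\section{The cocommutative elements}

Fix a minimal projection $z$ of $C^*(\Z/2^w\Z)\subset\cK_0$. The projections
$z^{(i)}$ with $i\in I_{\cl}$ generate $C(Y)$, where $Y=\{0,1\}^{I_{\cl}}$.
We work in the $\Gamma$-invariant subalgebra
\[
 \cB=C(Y)\otimes\bigotimes_{I_{\qu}}A_0\subset\cA.
\]
Represent the second factor faithfully on a Hilbert space $\mathcal H$, and
represent $\cB$ on $\bigoplus_{y\in Y}\mathcal H$. Norms of matrices over
$\cB$ can then be computed separately for each $y\in Y$. In this section the
base point is $v_0=1$.

Let $e_n\in C(Y)$ be the error rate of $y$ on $X_n$. For $E=gX_n$, put
$e_E=\alpha_g(e_n)$, and call $E$ \emph{active} at $y$ if $e_E(y)\leq1/8$.
Let $E(y)$ be the set of vertices $gv$, $v\in X_n$, at which the $t_n$-vote
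for $j$ equals $\mu_j(v)$ for every $j\in\{1,\dots,\ell_n\}$. These bits
determine $v$, so the sets $E(y)$ of a fixed index $n$ are pairwise
disjoint. If $E$ is active, Lemma~\ref{lem:decoding} gives
$|E\setminus E(y)|\leq25N_n/\ell_n$. Let $\xi_E(y)\in\ell^2(\Gamma)$ be the
normalized indicator of $E(y)$ if $E$ is active, and zero otherwise.

Put $\cB_n=1_{[0,1/8]}(e_n)\cB$. For $a\in\cB_n$ define
\[
 \Theta_n(a)=\sum_{g\in\Gamma}\alpha_g(a)\otimes\xi_{gX_n}\xi_{gX_n}^*,
 \qquad
 \Theta_n^\circ(a)=\sum_{g\in\Gamma}\alpha_g(a)\otimes
 \eta_{gX_n}\eta_{gX_n}^*.
\]
The matrix $\Theta_n(a)$ is equivariant and has finitely supported rows, so
it belongs to $\cB\rtimes_{\mathrm r}\Gamma$. The maps $\Theta_n^\circ$ are
$*$-homomorphisms with mutually orthogonal ranges. We claim that
\begin{equation}\label{eq:compare}
 \lVert\Theta_n(a)-\Theta_n^\circ(a)\rVert\leq C\ell_n^{-1/2}\lVert a\rVert.
\end{equation}
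Fix $y$. Consider the three operators whose columns, indexed by the active
copies $E$ of index $n$, are $\xi_E(y)$, $N_n^{-1/2}1_{E(y)\cap E^\circ}$
and $\eta_E$. The columns of the difference of the first two have norm at
most $C\ell_n^{-1/2}$ and are supported in the disjoint sets $E(y)$. The
same holds for the last two, with the disjoint sets $E^\circ$. So the first
and third operators are isometries at distance at most $C\ell_n^{-1/2}$.
Conjugating $\bigoplus_g\alpha_g(a)(y)$ by them gives \eqref{eq:compare}.

Since $\sum_n\ell_n^{-1/2}<\infty$, the series
$\Theta(a)=\sum_n\Theta_n(a_n)$ converges strongly for every bounded
sequence $a=(a_n)\in\prod_n\cB_n$, and $\Theta$ is a bounded positive map.
Define
\[
 \cD=\Bigl\{a\in\prod_n\cB_n:\Theta(a)\in\cB\rtimes_{\mathrm r}\Gamma\Bigr\}.
\]
Write $\Theta^\circ_{\geq m}(a)=\sum_{n\geq m}\Theta_n^\circ(a_n)$. By
\eqref{eq:compare},
\begin{equation}\label{eq:criterion}
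 a\in\cD\quad\Longleftrightarrow\quad
 \lim_{m\to\infty}
 \dist\bigl(\Theta^\circ_{\geq m}(a),\cB\rtimes_{\mathrm r}\Gamma\bigr)=0.
\end{equation}
For $c\in\cB$, put $\langle c\rangle_n=N_n^{-1}\sum_{v\in X_n}\alpha_v(c)$.

\begin{lemma}\label{lem:algebra}
The set $\cD$ is a $C^*$-algebra containing the null sequences. If
$a,a'\in\cD$ and $c\in\cB$, then $(a_n\langle c\rangle_na_n')\in\cD$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:criterion}, because each
$\Theta^\circ_{\geq m}$ is a $*$-homomorphism. The matrix of $c$ is
diagonal, and the sets $E^\circ$ are disjoint. The average of
$\alpha_\gamma(c)$ over $\gamma\in(gX_n)^\circ$ differs from
$\alpha_g(\langle c\rangle_n)$ by at most $2N_n^{-3/4}\lVert c\rVert$. Hence
\[
 \bigl\lVert\Theta^\circ_{\geq m}(a)\,c\,\Theta^\circ_{\geq m}(a')
 -\Theta^\circ_{\geq m}\bigl((a_n\langle c\rangle_na_n')\bigr)\bigr\rVert
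 \longrightarrow0,
\]
and \eqref{eq:criterion} applies again.
\end{proof}

Let $\mathcal F$ be the set of functions in $C[0,1]$ that vanish on
$[1/8,1]$.

\begin{proposition}\label{prop:ghost}
For every $f\in\mathcal F$, the sequence $(f(e_n))$ belongs to $\cD$.
\end{proposition}

\begin{proof}
Fix $m\geq2$ and $y\in Y$. Let $S_\gamma$ be the set of $s\in S$ whose
$t_m$-vote at $\gamma$ is $1$. Form the graph of edges $\{\gamma,\gamma s\}$
such that $s\in S_\gamma$, $s^{-1}\in S_{\gamma s}$ and
$|S_\gamma|=|S_{\gamma s}|=d$. Obtain $H$ from it by deleting every edge
that lies on a cycle of length at most $N_{m-1}$. This rule is local and
equivariant, so $L=L_H$, as a function of $y$, belongs to
$C(Y)\rtimes_{\mathrm r}\Gamma$. The hypothesis of Lemma~\ref{lem:spectral}
holds, since copies of index less than $m$ have at most $N_{m-1}$ vertices.

Let $E$ be active of index $n\geq m$. By Lemma~\ref{lem:decoding}, the set
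$S_\gamma$ lists exactly the edges of $E$ at $\gamma$, except for a
proportion at most $25|S|/t_m$ of the vertices $\gamma\in E$. If no
exceptional vertex lies within distance $N_{m-1}+1$ of $\gamma$ in $E$, then
all $d$ edges of $E$ at $\gamma$ belong to $H$, because $r_n>N_{m-1}$. Now
$\langle L_{H^\circ}\eta_E,\eta_E\rangle$ is the average of
$d-\deg_{H^\circ}$ over $E^\circ$, so it is at most
\[
 \delta=C\bigl(d^{N_{m-1}}/t_m+N_m^{-3/4}\bigr).
\]
We have $\delta\to0$ as $m\to\infty$, since
$t_m\geq r_m^2\geq d^{2N_{m-1}}$. Let $P'\leq P_m$ be the projection onto
the span of these vectors $\eta_E$, and put $P''=P_m-P'$. By
\eqref{eq:monotone} and Lemma~\ref{lem:spectral},
\[
 P'LP'\leq2\delta,\qquad 1-P_m\leq L+\delta.
\]

Put $T=\max(1-\delta^{-1/2}L,0)$. Then $TLT\leq\delta^{1/2}$ and
$(1-T)^2\leq\delta^{-1/2}L$. Therefore
$\lVert(1-P_m)T\rVert^2\leq\delta^{1/2}+\delta$ and
$\lVert(1-T)P'\rVert^2\leq2\delta^{1/2}$, so
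\[
 T=P'+P''TP''+o(1).
\]
Here and below, $o(1)$ refers to the norm as $m\to\infty$, uniformly in $y$.

The element $V=\frac12(z^{(1\cdot(0,\cl))}+1-z^{(1\cdot(1,\cl))})$ satisfies
$\langle V\rangle_n=e_n$. As in Lemma~\ref{lem:algebra}, we have
$P_m(1-V)P_m=\sum_E(1-e_E)\eta_E\eta_E^*+o(1)$, where $E$ runs over the
copies of index at least $m$. Consequently
\[
 T(1-V)T=\sum_{E\text{ active}}(1-e_E)\eta_E\eta_E^*+T''+o(1),
 \qquad 0\leq T''\leq\tfrac78P''.
\]
The function $u\mapsto f(1-u)$ vanishes on $[0,7/8]$, and its functional
calculus is uniformly continuous on positive contractions. Hence
\[
 f\bigl(1-T(1-V)T\bigr)=\Theta^\circ_{\geq m}\bigl((f(e_n))\bigr)+o(1).
\]
The left side lies in the crossed product, so \eqref{eq:criterion} applies.
\end{proof}

We now turn to the quantum sites. Define positive contractions
\[
 M_n=\frac1{2N_n}\sum_{v\in X_n}\sum_{b=0}^1s_{b,k(v,b)}^{(v,b,\qu)},
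 \qquad
 R_n=\frac1{2N_n}\sum_{v\in X_n}\sum_{b=0}^1(1-p_b)^{(v,b,\qu)}.
\]
The element $M_n$ lies in $\bigotimes_I\cK_0$, but its definition involves
the keys. The next proof recovers the keys from the projections $p_b$.

\begin{proposition}\label{prop:element}
Let $f\in\mathcal F$, and let $F\in C[0,1]$ vanish on $[0,0.95]$. Then
$\Theta\bigl((f(e_n)F(M_n))\bigr)$ belongs to $\cB\rtimes_{\mathrm r}\Gamma$,
and its Fourier coefficients lie in $\bigotimes_I\cK_0$.
\end{proposition}

\begin{proof}
Let $\cD_0$ be the set of bounded sequences $(a_n)$ in $\cB$ such that
$(f(e_n)a_n)\in\cD$ for all $f\in\mathcal F$. The elements $f(e_n)$ are
central, and every function in $\mathcal F$ is a product of two others. By
Lemma~\ref{lem:algebra} and Proposition~\ref{prop:ghost}, $\cD_0$ is
therefore a unital $C^*$-algebra containing the null sequences and all
sequences $(\langle c\rangle_n)$. In particular $(R_n)\in\cD_0$.

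Regard the commuting projections $p_1^{(i)}$, $i\in I_{\qu}$, as bits. Their
error rate on $X_n$ is $R_n$. Fix $t$, and let $Q_{b,k}$ be the projection
for the event that the $t$-votes for $(b,1),\dots,(b,w)$ at $1\in\Gamma$
spell $k$. Put
\[
 c_t=\frac12\sum_{b,k}s_{b,k}^{(1\cdot(b,\qu))}Q_{b,k}.
\]
For $v\in X_n$, let $W_v$ be the projection for the event that one of the
$2w$ quantum $t$-votes at $v$ is wrong. The operator
$\alpha_v(c_t)-\frac12\sum_bs_{b,k(v,b)}^{(v,b,\qu)}$ has norm at most
$2^w+1$ and vanishes on the range of $1-W_v$.

Let $\Pi_n=1_{[0,1/8]}(R_n)$. When $t_n\geq t$, Lemma~\ref{lem:decoding}
gives $N_n^{-1}\sum_vW_v\Pi_n\leq50w/t$. For a unit vector $\psi$ in the
range of $\Pi_n$, the Cauchy--Schwarz inequality yields
\[
 \lVert(\langle c_t\rangle_n-M_n)\psi\rVert
 \leq\frac{2^w+1}{N_n}\sum_v\lVert W_v\psi\rVert\leq Ct^{-1/2}.
\]
Choose $G\in\mathcal F$ with $0\leq G\leq1$ and $G=1$ on $[0,1/10]$. Then
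$G(R_n)=\Pi_nG(R_n)$ and $(\langle c_t\rangle_nG(R_n))\in\cD_0$. Letting
$t\to\infty$, we conclude that $(M_nG(R_n))\in\cD_0$.

Operators at different sites commute, so $\lVert[M_n,R_n]\rVert\leq1/N_n$.
Lemma~\ref{lem:hidden}(a) gives $M_n\leq1.01-R_n$. Let $M$ and $R$ be the
classes of these sequences modulo null sequences. They commute, and at each
point of their joint spectrum either $G(R)=1$ or $M\leq0.91$. Hence
$F(M)=F(MG(R))$. This proves that $(F(M_n))\in\cD_0$, which is the first
assertion.

Both $C(Y)$ and $M_n$ lie in $\bigotimes_I\cK_0$, and hence so does each
entry of $\Theta_n(f(e_n)F(M_n))$. The sets $E(y)$ of index $n$ are
disjoint, so such an entry has norm at most
$2\lVert f\rVert\lVert F\rVert/N_n$. The entries can therefore be summed
over $n$ in norm, which proves the second assertion.
\end{proof}

\section{The separating states}

Fix $f\in\mathcal F$ with $0\leq f\leq1$ and $f(0)=1$, and write $x_F$ for
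the element in Proposition~\ref{prop:element}. Choose states
$\zeta_0,\zeta_1$ on $A_0$ with $\zeta_b(z)=b$. For $\theta\in[0,1]$, let
$\Phi_n^\theta$ be the product state on $\cA$ whose factor at $i$ is
\[
 \begin{cases}
  \theta\varphi_i+(1-\theta)h,&i\in I_{\qu}\cap\Omega_n,\\
  h,&i\in I_{\qu}\setminus\Omega_n,\\
  \zeta_b,&i=(v,b,\cl)\in\Omega_n,\\
  \zeta_0,&i\in I_{\cl}\setminus\Omega_n.
 \end{cases}
\]
Define states on $\cA\rtimes_{\mathrm r}\Gamma$ by
\[
 \omega_n^\theta(x)=\frac1{N_n}\sum_{v,v'\in X_n}\Phi_n^\theta(x(v,v')),
\]
and let $\omega^\theta$ be their limit along a fixed free ultrafilter.

\begin{proposition}\label{prop:states}
Put $\lambda_\theta=0.99(\theta+(1-\theta)2^{-w})$.
\begin{enumerate}
\item[(a)] $\omega^\theta(x_F)=F(\lambda_\theta)$.
\item[(b)] The value of $\omega^\theta$ on a character \eqref{eq:characters}
with $g\in\Gamma$ does not depend on $\theta$.
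\end{enumerate}
\end{proposition}

\begin{proof}
(a) On $C(Y)$, the state $\Phi_n^\theta$ is evaluation at a point $y_n$ with
$e_n(y_n)=0$. Let $E=gX_m\neq X_n$. By Lemma~\ref{lem:gluing}(b), at least
$N_m/2$ of the sites $g(v,1,\cl)$ lie outside $\Omega_n$ and so carry the
bit $0$. Thus $e_E(y_n)\geq1/4$. Hence $X_n$ is the only active copy, and
\begin{equation}\label{eq:evaluation}
 x_F(y_n)=F(M_n)\otimes\xi_{X_n}(y_n)\xi_{X_n}(y_n)^*.
\end{equation}
It follows that $\omega_n^\theta(x_F)=\Phi_n^\theta(F(M_n))\,|X_n(y_n)|/N_n$,
and the last ratio tends to $1$. By Lemma~\ref{lem:gluing}(a), $M_n$ is an
average of contractions at $2N_n$ distinct sites. In the state
$\Phi_n^\theta$ it has variance at most $1/(2N_n)$, and its mean is
$\lambda_\theta$ by Lemma~\ref{lem:hidden}(b). So
$\Phi_n^\theta(F(M_n))\to F(\lambda_\theta)$.

(b) The value of $\omega_n^\theta$ on \eqref{eq:characters} is
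\begin{equation}\label{eq:value}
 \frac1{N_n}\sum_{\substack{v\in X_n\\ vg\in X_n}}\
 \prod_{i\in I_0}\Phi_n^\theta\bigl(\chi_i^{(vi)}\bigr).
\end{equation}
If $I_0\subset I_{\cl}$, this does not involve $\theta$. Otherwise we show
that it tends to zero. The factor of a quantum site $i$ is
$\theta\varphi_{vi}(\chi_i)$ if $vi\in\Omega_n$, and zero if not.

Choose a finite set $D$ containing $g$ and the group elements that occur in
the sets $\mathcal R_i$, $i\in I_0$. Let $J'$ consist of the classical
indices of the voting ports that occur in these sets. For all but
$|D|N_n^{1/2}$ vertices $v$, every vertex of $vD\cap X_n$ is regular. For
such $v$ and large $n$, Lemma~\ref{lem:gluing}(c) shows that $vi\in\Omega_n$
exactly when some $(g_i,o_i)\in\mathcal R_i$ has $g_i\in D_v$. In that case
$vi=\sigma_n(vg_i,o_i)$.

The $(D,J')$-pattern of $v$ therefore determines whether $vg\in X_n$, which
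sites $vi$ lie in $\Omega_n$, a choice of the pairs $(g_i,o_i)$, and all
classical factors in \eqref{eq:value}. These pairs are distinct, as they
represent distinct sites. Up to an error $O(N_n^{-1/2})$, the expression
\eqref{eq:value} is thus a fixed finite linear combination of the averages
in Lemma~\ref{lem:random}(c). Hence it tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $I$ is countably infinite. Let $\Lambda=\Gamma*\Z$ act on it, with
the factor $\Z$ acting transitively. Then $A=\cA\rtimes_{\mathrm r}\Lambda$
is generated by one copy of $A_0$ and finitely many group-like unitaries,
which proves (i).

By Proposition~\ref{prop:element} and Lemma~\ref{lem:fourier}, every $x_F$
lies in $Z_\Delta(A)$. Extend $\omega^\theta$ to $A$ through the canonical
expectation onto $\cA\rtimes_{\mathrm r}\Gamma$. This expectation kills the
characters \eqref{eq:characters} with $g\notin\Gamma$. By
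Proposition~\ref{prop:states}(b), the functional $\omega^\theta-\omega^0$
vanishes on $\cK(A)$. Its norm is at most $2$ and $F(\lambda_0)=0$, so
\begin{equation}\label{eq:distance}
 \dist(x_F,\cK(A))\geq\tfrac12\max_{0\leq\theta\leq1}|F(\lambda_\theta)|.
\end{equation}
The numbers $\lambda_\theta$ cover $[0.95,0.99]$. Hence the bounded linear
map $F\mapsto x_F+\cK(A)$ is bounded below on $C_0((0.95,0.99))$. This space
contains a copy of $C[0,1]$, so the Banach--Mazur theorem gives (iii).

For (ii), take $0\leq F\leq1$ with $F(0.99)=1$, and put
$x=\min(x_F,1)\in Z_\Delta(A)$. By \eqref{eq:evaluation}, $x$ and $x_F$ have
the same value at each $y_n$. Thus $\omega^1(x)=1$ and $\omega^0(x)=0$, and
$\dist(x,\cK(A))\geq\frac12$ as in \eqref{eq:distance}. Equality holds
because $\lVert x-\frac12\rVert\leq\frac12$.
\end{proof}

\section{The Kac boundary}

The reduced and universal obstructions can occur together.

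\begin{corollary}
There is a compact matrix quantum group for which \eqref{eq:question} fails
in both the reduced and the universal algebra. In each of them, a
cocommutative positive contraction has distance $1/2$ from the character
span.
\end{corollary}

\begin{proof}
By \cite[Theorem~1.1]{Han}, there are a compact matrix quantum group
$\mathbb H$ and a cocommutative projection $p\in\Cu(\mathbb H)$ at distance
at least $1/2$ from $\cK(\Cu(\mathbb H))$. For the product
$\G\times\mathbb H$, take $x\otimes1$ in $\Cr(\G)\otimes\Cr(\mathbb H)$ and
$1\otimes p$ in $\Cu(\G)\otimes_{\max}\Cu(\mathbb H)$. Slicing by either
Haar state is contractive and sends irreducible characters to irreducible
characters or zero. So the distances do not decrease.
\end{proof}

A reduced counterexample cannot be of Kac type. A universal one can, but
Lemeux's averaging idea shows that its dual must then fail the factorization
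property of \cite{BW}. For $\G$ of Kac type, this property says that
$a\otimes b^{\mathrm{op}}\mapsto h(ab)$ is bounded on
$\Cu(\G)\otimes\Cu(\G)^{\mathrm{op}}$.

\begin{proposition}
If $\G$ is any compact quantum group of Kac type whose dual has the
factorization property, then \eqref{eq:question} holds for $A=\Cu(\G)$.
\end{proposition}

\begin{proof}
The antipode $\kappa$ extends to a $*$-anti-automorphism of $A$. Hence
$\Psi(a\otimes c\otimes b)=h(\kappa(a)b)c$ defines a bounded map
$A^{\otimes3}\to A$. By the orthogonality relations,
$\Psi(\id\otimes\Delta)\Delta$ sends a coefficient $u_{ij}$ of an
irreducible $U$ to $\delta_{ij}\chi_U/\dim U$. Its range therefore lies in
$\cK(A)$. On the other hand, $\Psi(\id\otimes\Delta)\Sigma\Delta$ sends
$u_{ij}$ to $\sum_{k,l}h(u_{jl}^*u_{kl})u_{ik}=u_{ij}$, so it is the
identity. The two maps agree on $Z_\Delta(A)$.
\end{proof}

In particular, universal character density holds for $O_N^+$ and $U_N^+$
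for all $N\geq2$, by \cite[Corollary~2.9]{Chi}.

We have not settled \eqref{eq:question} for coamenable quantum groups that
are not of Kac type. The positive answer quoted in \cite{Han} for that case
rests on the withdrawn corollary. Our example is not coamenable, because
$\Lambda$ is not amenable.

\end{document}
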